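\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{Orbit equivalence for compact group extensions \\
of Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two minimal extensions of Cantor systems by a compact
metrizable group are equivariantly orbit equivalent if and only if an
equivariant homeomorphism matches their invariant probability measures.
When the group is connected, this classifies the extensions up to ordinary
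topological orbit equivalence, and so carries the theorem of Giordano,
Putnam and Skau to spaces of positive dimension. For example, the orbit
equivalence class of a minimal rotation of a compact group with infinitely
many components depends only on the identity component and the group of
components. The proof is based on Matui's method of splitting and
absorption \cite{M2}.
\end{abstract}

\section{Introduction}

This paper concerns the orbit structure of minimal homeomorphisms of the form
\begin{equation}\label{skew}
\phi(x,g)=(\alpha(x),\xi(x)g),
\end{equation}
where $\alpha$ is a homeomorphism of a Cantor set and $\xi$ is a continuous
map to a compact metrizable group $G$. Two systems are orbit equivalent if
some homeomorphism sends the orbits of one onto the orbits of the other.
For trivial $G$, Giordano, Putnam and Skau \cite{GPS1} proved that this
happens exactly when some homeomorphism matches the invariant probability
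measures. Their theorem also holds for minimal AF relations, and it was
extended to $\Z^d$-actions in \cite{GMPS2}.

The problem we solve is to classify the systems \eqref{skew} for arbitrary
$G$. Its measurable counterpart was settled long ago. Fieldsteel \cite{F}
proved that any two ergodic $G$-extensions are orbit equivalent as
extensions; see also \cite{CK} for periodic automorphisms and \cite{GS} for
general cocycles. In the topological setting the problem has, to our
knowledge, remained open even for $G=\Z/2$. The case of connected $G$ has a
further interest. On a compact connected space, orbit equivalence of minimal
homeomorphisms is the same as flip conjugacy, and the spaces in \eqref{skew}
are the simplest ones lying between this rigid case and the flexible
zero-dimensional one. When $G$ is the circle, these systems have been studied
through their crossed products and approximate $K$-conjugacy by Lin and Matui
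\cite{LM}, and recently by Lin, Liu and Wei \cite{LLW}.

We prove that two minimal systems \eqref{skew} admit a $G$-equivariant orbit
equivalence if and only if a $G$-equivariant homeomorphism matches their
invariant probability measures (Theorem \ref{main}). For connected $G$ this
yields the classification up to ordinary orbit equivalence
(Corollary \ref{connected}), and in particular that of minimal equicontinuous
homeomorphisms (Corollary \ref{rotation}). For finite $G$ it yields a
uniqueness theorem of Connes--Krieger type (Corollary \ref{finite}). We do not
treat non-compact groups or extensions of $\Z^d$-actions.

Let us explain the strategy. Matui's absorption theorem \cite{M2}, which
strengthens those of \cite{GPS2} and \cite{GMPS1}, says that gluing orbits of
a minimal AF relation along a thin closed set does not change its orbit
equivalence class. His idea is to split the relation so that it already
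contains infinitely many copies of the gluing, and then to shift the copies.
Section 3 carries this out in the presence of $G$. Putnam \cite{P2} derived
the classification from the absorption theorem by enlarging an AF relation
until its dimension group has no infinitesimals; see also \cite{MR},
\cite{Me}. That step fails equivariantly. For $G=\{1,g\}$, the dimension group
of an AF extension is a limit of free $\Z[G]$-modules, so its fixed elements
have the form $a+ga$. With a unique invariant measure and no infinitesimals,
every element is fixed, and the group is forced to be $2$-divisible. We
therefore split both relations until they agree (Section 2). Subrelations
were also used in \cite{GPS1}, where they were found by homological algebra.
Ours come from a direct construction, in which a few points of each tower are
left unattached and serve as spare room for rearranging the others.

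We now fix our conventions. Give $G$ a bi-invariant metric. A \emph{$G$-space}
is a product $X=\bar X\times G$, where the base $\bar X$ is compact,
metrizable and totally disconnected. The group acts by right multiplication
and preserves the product metric $d$. Closed and clopen subsets of $G$-spaces
are always taken to be $G$-invariant, and $\bar Y$ denotes the base of such a
set $Y$. Unless we say otherwise, maps between $G$-spaces are continuous and
equivariant, and the distance between two maps is the uniform one. For an
equivalence relation $R$ we write $R[A]$ for the saturation of $A$, $R|A$ for
the restriction to $A$, and $h(R)$ for $(h\times h)(R)$. The relation
generated by $R$ and $Q$ is $R\vee Q$. Our reference for \'etale relations is
\cite{GPS2}.

\begin{df}
Let $\bar R$ be an \'etale equivalence relation on $\bar X$ and let
$c:\bar R\to G$ be a continuous cocycle. We call
\[
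R=\{((x,c(x,y)g),(y,g))\mid (x,y)\in\bar R,\ g\in G\},
\]
with the topology of $\bar R\times G$, a \emph{$G$-relation} on $X$. Its
subrelations are understood to be those coming from subrelations of $\bar R$.
It is \emph{AF} if it is the union of an increasing sequence of compact open
subrelations $R_n$. It is \emph{minimal} if $\bar X$ is a Cantor set and every
$R$-class is dense in $X$.
\end{df}

Let $R=\bigcup_nR_n$ be an AF $G$-relation. Open subrelations of $R$ are again
AF \cite[Proposition 3.12]{GPS2}. A \emph{graph} of $R$ is a homeomorphism
$\gamma$ between clopen sets for which the pairs $(x,\gamma x)$ form a compact
open subset of $R$. Let $M(R)$ be the compact set of probability measures on
$X$ that are invariant under all graphs. Such measures are invariant under all
Borel partial bijections within $R$, so $M(R)$ does not depend on the topology
of $R$. They need not be $G$-invariant. For any points $x_n$, every cluster
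point of the uniform measures on $R_n[x_n]$ lies in $M(R)$. If $R$ is minimal,
the measures in $M(R)$ have full support and vanish on each fibre
$\{x\}\times G$.

A Borel set is \emph{$R$-thin} if it is null for every $\mu\in M(R)$. An
$\bar R$-invariant measure times Haar measure is $R$-invariant, so a closed
set $Y$ is $R$-thin if and only if $\bar Y$ is $\bar R$-thin. By Dini's
theorem, a closed thin set has clopen neighbourhoods $U$ with
$\sup_\mu\mu(U)$ arbitrarily small. A closed set $Y$ is \emph{$R$-\'etale} if
$\bar R|\bar Y$ is \'etale in the relative topology. Equivalently,
$\{y\in Y\cap\dom\gamma\mid\gamma y\in Y\}$ is open in $Y$ for every graph
$\gamma$. In that case $R|Y$ is an AF $G$-relation.

\begin{df}
A set is \emph{$R$-small} if it is closed, $R$-\'etale and $R$-thin. A
\emph{small extension} of $R$ is a relation $R\vee Q$, where $Q$ is an AF
$G$-relation on an $R$-small set $Y$ and contains $R|Y$ as an open
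subrelation.
\end{df}

A compact open subrelation $F$ of $R$ has a \emph{tower system}. This is a
finite family $\cT$ of graphs of $F$ with the following properties. The
ranges, called \emph{levels}, partition $X$. The domains, called
\emph{bottoms}, are pairwise equal or disjoint, and the identity map of each
bottom is in $\cT$. For $x$ in a bottom,
$F[x]=\{\gamma x\mid\gamma\in\cT,\ x\in\dom\gamma\}$. The union $T$ of the
bottoms is a clopen transversal of $F$, and every clopen transversal arises in
this way. By subdividing the bottoms we can make the levels refine any given
clopen partition. If $R$ is minimal, then so is $R|T$, and $M(R|T)$ consists
of the normalized restrictions of the measures in $M(R)$.

A homeomorphism $k$ of $T$ that is close enough to the identity preserves each
bottom. It then extends to a homeomorphism $\hat k$ of $X$ by
\begin{equation}\label{lift}
\hat k(\gamma x)=\gamma(kx)\qquad(\gamma\in\cT,\ x\in\dom\gamma).
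\end{equation}
We have $\hat k(F)=F$, and $\hat k\to\id$ as $k\to\id$. If $k$ preserves every
measure in $M(R|T)$, or is a graph of $R$, then the corresponding statement
holds for $\hat k$.

Two lemmas will be used in both of the next two sections. The first is a
version of the comparison lemma of Glasner and Weiss \cite{GW} in which the
target may vary with the point.

\begin{lem}\label{compare}
Let $R$ be an AF $G$-relation on $X$, let $A\subset X$ be clopen, and let
$W\subset A\times X$ be open and invariant under the diagonal action of $G$.
Put $W_x=\{x'\mid(x,x')\in W\}$. If $\mu(A)<\mu(W_x)$ for all $x\in A$ and
$\mu\in M(R)$, then $R$ has a graph $\beta$ with domain $A$ such that
$\beta x\in W_x$ for all $x\in A$.
\end{lem}
\begin{proof}
We claim that for some $n$,
\[
\lvert R_n[x]\cap A\rvert<\lvert R_n[x]\cap W_x\rvert
\qquad\text{for all }x\in A.
\]
If not, choose $x_n\in A$ violating the inequality and let $\mu_n$ be the
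uniform measure on $R_n[x_n]$. Along a subsequence, $x_n\to x\in A$ and
$\mu_n\to\mu\in M(R)$. Since $W$ is open and
$\delta_{x_n}\times\mu_n\to\delta_x\times\mu$, we get
$\mu(W_x)\leq\liminf\mu_n(W_{x_n})\leq\lim\mu_n(A)=\mu(A)$, a contradiction.

Take a tower system for $R_n$ in which $A$ is a union of levels, and let $b$
lie in a bottom. By the claim we can choose, one at a time, distinct points
$\beta x\in R_n[b]\cap W_x$ for $x\in R_n[b]\cap A$. This choice is described
by an injection between sets of levels. The set of $b$ for which a given
injection works is open and $G$-invariant. So each bottom has a clopen
partition on whose pieces a single injection works, and these injections
define $\beta$.
\end{proof}

\begin{lem}\label{minimal}
Let $S$ be an open subrelation of a minimal AF $G$-relation $R$. If
$S[x]=R[x]$ for all $x$ outside some $S$-thin set, then $S$ is minimal.
\end{lem}
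\begin{proof}
The closure of an $S$-class is a union of $S$-classes and carries a measure in
$M(S)$. It therefore contains a point outside the thin set, and hence a whole
$R$-class.
\end{proof}

\section{A simultaneous splitting theorem}

In this section $R$ and $R'$ are minimal AF $G$-relations on the same
$G$-space $X$, and $M(R)=M(R')=M$. We write $H$ for the group of
homeomorphisms of $X$ that preserve each measure in $M$. Our goal is the
following statement.

\begin{thm}\label{split}
There exist open subrelations $S\subset R$ and $S'\subset R'$ and a
homeomorphism $u$ of $X$ with the following properties.
\begin{enumerate}
\item $S$ and $S'$ are minimal.
\item $R$ is a small extension of $S$, and $R'$ is a small extension of $S'$.
\item $u(S)=S'$.
\end{enumerate}
\end{thm}

In general a compact open subrelation of $R$ cannot be moved into $R'$ by an
element of $H$ near the identity. The next lemma shows that it can if enough
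points are left unattached.

\begin{lem}\label{room}
Let $F$ be a compact open subrelation of both $R$ and $R'$, let $T$ be a
clopen transversal of $F$, and let $\eta>0$. Then there is $\ep>0$ with the
following property. Let $F^+\supset F$ be a compact open subrelation of $R$,
and put $L=\{x\in T\mid F^+[x]=F[x]\}$. Suppose that $F^+$ has a clopen
transversal $A\subset T$ such that every point of $T\setminus A$ is at
distance less than $\ep$ from $L$. Then there is $h\in H$ such that
$d(h,\id)<\eta$, $h(F)=F$, and $h(F^+)$ is a compact open subrelation of $R'$.
\end{lem}
\begin{proof}
Choose $\ep$ so that every homeomorphism $k$ of $T$ with $d(k,\id)\leq2\ep$
has an extension \eqref{lift} with $d(\hat k,\id)<\eta$. The relation $F^+$ is
determined by $F$ and $F^+|T$. So we may restrict everything to $T$, assume
that $T=X$ and $F$ is trivial, and look for $k\in H$ with $d(k,\id)\leq2\ep$
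such that $k(F^+)$ is compact open in $R'$.

The set $L$ is clopen and contained in $A$. Put $B=X\setminus A$, and let
$r:B\to A\setminus L$ send each point to the representative of its
$F^+$-class. The function
\[
(x,\mu)\mapsto\mu(\{z\in L\mid d(x,z)<\ep\})
\]
is positive and lower semicontinuous on $B\times M$, so it is bounded below by
some $\delta>0$. Partition $B$ into clopen sets $B_1,\dots,B_m$ such that
$r|B_i$ is a graph of $R$ and $\mu(B_i)<\delta$ for all $\mu\in M$.

We define involutions $s_1,\dots,s_m\in H$ recursively, writing $k_0=\id$ and
$k_i=s_1\circ\dots\circ s_i$. Given $k_{i-1}$, consider
\[
W=\{(r(x),k_{i-1}(z))\mid x\in B_i,\ z\in L,\ d(x,z)<\ep\}.
\]
For every $\mu\in M$, each section of $W$ over $r(B_i)$ has measure at least
$\delta$, while $\mu(r(B_i))<\delta$. Lemma \ref{compare} gives a graph
$\beta_i$ of $R'$ with domain $r(B_i)$ such that
\[
\lambda_i=k_{i-1}^{-1}\circ\beta_i\circ r|B_i
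\]
maps $B_i$ into $L$ and moves points by less than $\ep$. The map $\lambda_i$
preserves all measures in $M$. Let $s_i$ be $\lambda_i$ on $B_i$,
$\lambda_i^{-1}$ on $\lambda_i(B_i)$, and the identity elsewhere.

Put $k=k_m$. Since $s_i$ is supported in $B_i\cup L$, the map $k$ is the
identity on $A\setminus L$, and
\[
k(x)=k_{i-1}(\lambda_ix)=\beta_i(r(x))\qquad(x\in B_i).
\]
Thus $k(F^+)$ is the union of the diagonal and the graphs $\beta_i$,
$\beta_i^{-1}$ and $\beta_i\beta_j^{-1}$. In particular it is compact open in
$R'$.

It remains to check that the errors do not accumulate. Let $z\in L$. If $z$
lies in no $\lambda_j(B_j)$ with $j\leq i$, then $k_i(z)=z$. Otherwise, for
the largest such $j$, we have $k_i(z)=\lambda_j^{-1}(z)$, because
$s_1,\dots,s_{j-1}$ fix $B_j$ pointwise. So every $k_i$ moves the points of
$L$ by less than $\ep$. By the last display, $k$ moves the points of $B$ by
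less than $2\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Call $(v,F)$ a \emph{state} if $v\in H$, $F$ is a compact open subrelation of
$R$, and $v(F)$ is a compact open subrelation of $R'$. Given a state, we can
apply Lemma \ref{room} to $R$ and $v^{-1}(R')$. This produces a new state
$(vh,F^+)$ with $vh(F)=v(F)$, and we say that we have \emph{enlarged} $F$ to
$F^+$. By symmetry we can also enlarge $v(F)$ inside $R'$.

Starting from the identity and the trivial relation, we shall construct states
$(v_n,F_n)$ by successive enlargements. Each time we take $\eta$ so small that
$v_n$ and $v_n^{-1}$ change by less than $2^{-n}$. Then $v_n$ converges to a
homeomorphism $u$. Since $v_m(F_n)=v_n(F_n)$ for $m\geq n$ and these sets are
compact, $u(F_n)=v_n(F_n)$. Hence $S=\bigcup F_n$ and $S'=\bigcup v_n(F_n)$
are open subrelations satisfying (3).

The enlargements are made in rounds, alternately for $R$ and for $R'$. We
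describe the $j$-th round for $R$; the rounds for $R'$ are the same with the
roles exchanged. The round consists of two enlargements. It also produces a
compact open subrelation $P_j\subset R$ and a clopen set $D_j$. Let $P_0$ be
trivial, and let $F$ be the relation at the start of the round.

\emph{First enlargement.} Take a clopen transversal $T$ of $F$, and take $\ep$
from Lemma \ref{room}. Let $a$ and $b$ bound the sizes of the classes of $F$
and $P_{j-1}$, respectively. All $R$-classes are infinite, so by compactness
there is a compact open subrelation $P_j\supset F\cup P_{j-1}\cup R_j$ of $R$
whose classes all have at least $(2j+1)b(a+1)$ points. Choose finitely many
fibres in $T$, over pairwise $\bar P_j$-inequivalent points, such that every
point of $T$ is at distance less than $\ep$ from one of them. Let $L\subset T$
be a clopen neighbourhood of their union. We take $L$ so small that every
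$P_j$-class meets it at most once and some $P_j$-class misses it. Put
\[
I_j=F[L],\qquad E_j=(F|I_j)\cup(P_j|(X\setminus I_j)).
\]
We call the $E_j$-classes in $I_j$ \emph{minor} and the others \emph{major}.
Since $E_j[x]=F[x]$ for $x\in L$, we can enlarge $F$ to $E_j$.

The set $P_{j-1}[I_j]$ has at most $ab$ points in each $P_j$-class. So $P_j$
has a clopen transversal $C$ disjoint from it. Put
\[
D_j=P_{j-1}[I_j\cup C].
\]
This set has at most $b(a+1)$ points in each $P_j$-class.

\emph{Second enlargement.} The set $L\cup C$ is a transversal of $E_j$; let
$\ep'$ be the corresponding constant from Lemma \ref{room}. By the choice of
$L$ we have $\mu(L)<\mu(C)$ for all $\mu\in M$, and by compactness the
difference is bounded away from zero. Choose finitely many fibres in $C$ such
that every point of $C$ is at distance less than $\ep'$ from one of them. They
have a clopen neighbourhood $N\subset C$ with $\mu(L)<\mu(C\setminus N)$ for
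all $\mu\in M$. Lemma \ref{compare} gives a graph $\beta$ of $R$ from $L$ into
$C\setminus N$. Let $E_j^+$ be generated by $E_j$ and $\beta$. It has the
transversal $(L\cup C)\setminus\beta(L)$, and $E_j^+[x]=E_j[x]$ for $x\in N$.
So we can enlarge $E_j$ to $E_j^+$. This ends the round.

We now prove (1) and (2) for $S$, using the closed set
\[
Y=\bigcap_{j\geq1}D_j.
\]
The same argument applies to $S'$.

An $E_j^+$-class consists of one major class and at most one minor class. It
has at least $2jb(a+1)$ points, of which at most $2b(a+1)$ lie in $D_j$. Hence
$\mu(D_j)\leq1/j$ for all $\mu\in M(S)$, and $Y$ is $S$-thin.

For every $n$, the set $Y$ is the intersection of the clopen set
$D_1\cap\dots\cap D_n$ with the $P_n$-saturated set $\bigcap_{j>n}D_j$. Since
$R=\bigcup P_n$, it follows that $Y$ is $R$-\'etale. So it is also
$S$-\'etale, and $S|Y$ is open in the AF $G$-relation $R|Y$.

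Next we claim that every $E_n$-class meets $D_1\cap\dots\cap D_n$. Let $E_0$
be trivial. By induction, it is enough to see that every $E_n$-class contains
an $E_{n-1}$-class lying in $D_n$. A minor class lies in $D_n$ and is a union
of $E_{n-1}$-classes. A major class contains the $P_{n-1}$-class of its point
in $C$. This class lies in $D_n$ and is also a union of $E_{n-1}$-classes,
which proves the claim.

Finally, let $(x,x')\in P_n$. If $x\notin D_j$ for some $j>n$, then
$P_{j-1}[x]$ misses $I_j$, and so $(x,x')\in E_j\subset S$. Otherwise $P_n[x]$
is contained in $\bigcap_{j>n}D_j$. Since $E_n\subset P_n$, the claim shows
that both $E_n[x]$ and $E_n[x']$ meet $Y$. We conclude that $R=S\vee(R|Y)$,
which is (2). In particular $S[x]=R[x]$ outside the $S$-thin set $S[Y]$, and
(1) follows from Lemma \ref{minimal}.
\end{proof}

\section{An equivariant absorption theorem}

Throughout this section $R$ is a minimal AF $G$-relation on $X$. We shall
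apply Matui's splitting theorem to its base. The part we need reads as
follows.

\begin{thm}[{\cite[Theorem 2.1]{M2}}]\label{matui}
Let $\bar R$ be a minimal AF relation on a Cantor set, $\bar Y$ a closed,
$\bar R$-\'etale and $\bar R$-thin set, and $\bar S$ an open subrelation of
$\bar R|\bar Y$. Then $\bar R$ has an open subrelation $\bar R'$ such that
$\bar R'|\bar Y=\bar S$, $\bar R'[\bar Y]=\bar R[\bar Y]$,
$\bar R'[x]=\bar R[x]$ for $x\notin\bar R[\bar Y]$, and $\bar R'$ has the same
invariant probability measures as $\bar R$.
\end{thm}

Let $Q$ be an AF $G$-relation on a $G$-space $Z$. An \emph{embedding} of $Q$
in $R$ is a homeomorphism $\pi$ from $Z$ onto an $R$-small set such that
$\pi\times\pi$ is a homeomorphism from $Q$ onto $R|\pi(Z)$. We need to know
that embeddings exist and are essentially unique. For trivial $G$ these facts
are \cite[Lemma 3.1]{M2} and \cite[Lemma 4.15]{GPS2}. For existence we use
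Bratteli diagrams with edges labelled by $G$; compare \cite{M1} for finite
groups.

\begin{lem}\label{copy}
Let $Y\subset X$ be closed and $R$-thin. Every AF $G$-relation $Q$ has an
embedding $\pi$ in $R$ whose range misses $R[Y]$.
\end{lem}
\begin{proof}
We first put $R=\bigcup_{n\geq0}R_n$, with $R_0$ trivial, into a normal form.
Fix $x^*\in\bar X$. Using a transversal of $R_n$, choose a continuous section
$s_n:\bar X\to X$ that sends $\bar R_n$-classes to $R_n$-classes. After
multiplying by constants we may assume that $s_n(x^*)$ does not depend on $n$.
Write $s_n=s_{n-1}\ell_n$. The function $\ell_n:\bar X\to G$ is continuous and
constant on $\bar R_{n-1}$-classes, and $\ell_n(x^*)=1$.

As in \cite[Theorem 3.9]{GPS2}, successively finer tower systems for the
$\bar R_n$ identify $\bar X$ with the path space of a Bratteli diagram, in such
a way that $(x,x')\in\bar R_n$ if and only if $x_k=x'_k$ for all $k>n$. Taking
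them fine enough, we can give each edge $e$ a label $\lambda(e)\in G$ so that
$d(\ell_n(x),\lambda(x_n))<2^{-n}$ and $\lambda(x^*_n)=1$. The label of a
finite path is the product of the labels of its edges. By bi-invariance of the
metric, the limits
\[
t_n(x)=\lim_{m\to\infty}s_m(x)\,\lambda(x_{n+1}\dots x_m)^{-1}
\]
are uniform. The section $t_n$ sends $\bar R_n$-classes to $R_n$-classes, and
$t_n(x)=t_{n-1}(x)\lambda(x_n)$. Use $t_0$ to identify $X$ with
$\bar X\times G$. Then $(x,g)$ and $(x',g')$ are $R_n$-equivalent if and only
if
\begin{equation}\label{normal}
(x,x')\in\bar R_n\quad\text{and}\quad
\lambda(x_1\dots x_n)^{-1}g=\lambda(x'_1\dots x'_n)^{-1}g'.
\end{equation}
Minimality has not been used, so $Q$ has such a form too. We denote its edge
sets by $E'_n$ and its labels by $\lambda'$.

We construct integers $0=m_0<m_1<\cdots$ and, for each $e\in E'_n$, a path
$p(e)$ between the vertices of $x^*$ at depths $m_{n-1}$ and $m_n$. Suppose
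$m=m_{n-1}$ is known. Let $O$ be the set of infinite paths that begin with
$x^*_1\dots x^*_m$ and lie outside $\bar R_m[\bar Y]$. It is open and
non-empty, because $\bar R_m[\bar Y]$ is closed and thin. The $R$-class of
$(x^*,1)$ is dense in $X$. So we can find distinct points $x^e,y^e\in O$, for
$e\in E'_n$, which eventually agree with $x^*$ and such that the product of
all labels along $x^e$ is within $2^{-n}$ of $\lambda'(e)$. Choose $m_n>m$ so
that these points agree with $x^*$ beyond depth $m_n$ and their cylinders of
length $m_n$ lie in $O$. Let $p(e)$ be the part of $x^e$ between depths $m$
and $m_n$.

Define $\bar\pi(z)=p(z_1)p(z_2)\cdots$. This is a continuous injection that
carries $\bar Q_n$ onto $\bar R_{m_n}|\bar\pi(\bar Z)$ for all $n$. So its
range is $\bar R$-\'etale, and it identifies $\bar Q$ with the restriction of
$\bar R$, topology included. The range misses each
$\bar R_{m_{n-1}}[\bar Y]$, since membership in that set does not depend on
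the first $m_{n-1}$ edges. Thanks to the unused points $y^e$, at most a
fraction $2^{-n}$ of the paths ending at the vertex of $x^*$ at depth $m_n$
begin a point of the range. Hence the range is thin.

Finally, the limit
\[
b(z)=\lim_{n\to\infty}\lambda(p(z_1)\dots p(z_n))\,\lambda'(z_1\dots z_n)^{-1}
\]
is uniform, and
$\lambda(p(z_1)\dots p(z_n))^{-1}b(z)\lambda'(z_1\dots z_n)$ depends only on
the edges $z_k$ with $k>n$. By \eqref{normal}, the map
$\pi(z,g)=(\bar\pi(z),b(z)g)$ is the required embedding.
\end{proof}

Let $Y$ be $R$-\'etale. We call a tower system $\cT$ \emph{adapted} to $Y$ if,
for each $\gamma\in\cT$, either $\ran\gamma$ misses $Y$ or
$\gamma(Y\cap\dom\gamma)=Y\cap\ran\gamma$. Any tower system can be made
adapted. Indeed, in a given bottom each of the closed sets $\gamma^{-1}(Y)$ is
open in their union, because $Y$ is \'etale. After subdividing the bottom, the
non-empty ones among them coincide. We then take a level that meets $Y$, if
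there is one, as the new bottom.

\begin{lem}\label{step}
Let $Y$ be $R$-small, and let $\psi$ be an embedding of $R|Y$ in $R$ that moves
points by less than $\ep$. Let $\cT$ be a tower system adapted to $Y$ for a
compact open subrelation $F$, and let $\delta>0$. Then there is a graph
$k:X\to X$ of $R$ with $k^2=\id$ and $d(k,\id)<\ep$ which has the following
property. Whenever $\gamma\in\cT$, $y\in Y\cap\dom\gamma$ and $\gamma y\in Y$,
we have
\[
k\psi(y)\in\dom\gamma,\qquad k\psi(\gamma y)=\gamma k\psi(y),\qquad
d(k\psi(y),y)<\delta.
\]
\end{lem}
\begin{proof}
We only consider those $\gamma\in\cT$ whose range meets $Y$, and their bottoms
$B$. Put $K_B=\psi(Y\cap B)$. Since $\bar K_B$ is a retract of $\bar X$, the
map $\psi^{-1}|K_B$ extends to a map $f_B:X\to B$. For $\gamma$ with domain
$B$, the map $\psi\gamma\psi^{-1}$ on $K_B$ is a graph of $R|\psi(Y)$. It
therefore extends to a graph $\beta_\gamma$ of $R$ on a clopen neighbourhood
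$U_B$ of $K_B$; for $\gamma=\id_B$ we take the identity. The sets
$\beta_\gamma(K_B)$ partition $\psi(Y)$. So, shrinking the $U_B$, we may assume
that the sets $\beta_\gamma(U_B)$ are pairwise disjoint. Call their union $U$.

For $x\in K_B$ we have $\beta_\gamma x=\psi(\gamma f_Bx)$, and thus
$d(\beta_\gamma x,\gamma f_Bx)<\ep$. By compactness, after decreasing $\delta$
and the $U_B$,
\begin{equation}\label{margin}
x\in U_B,\ x'\in B,\ d(x',f_Bx)<\delta
\quad\Longrightarrow\quad d(\beta_\gamma x,\gamma x')<\ep.
\end{equation}
The $\delta$-balls of $B$ have measure bounded below, uniformly in the centre
and in $\mu\in M(R)$. On the other hand $\psi(Y)$ is thin, so shrinking the
$U_B$ further makes $\sup_\mu\mu(F[U])$ as small as we like. Lemma
\ref{compare} then gives graphs $\kappa_B$ of $R$ from $U_B$ into
$B\setminus F[U]$ with $d(\kappa_Bx,f_Bx)<\delta$.

Define $\kappa$ on $U$ by $\kappa(\beta_\gamma x)=\gamma\kappa_B(x)$. The sets
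$\beta_\gamma(U_B)$ are sent into different levels, so $\kappa$ is a graph of
$R$. Its range misses $U$, and by \eqref{margin} it moves points by less than
$\ep$. Let $k$ be $\kappa$ on $U$, $\kappa^{-1}$ on $\kappa(U)$, and the
identity elsewhere. For $y\in Y\cap B$ we have $k\psi(y)=\kappa_B\psi(y)$ and
$k\psi(\gamma y)=\kappa\beta_\gamma\psi(y)=\gamma\kappa_B\psi(y)$. Since
$f_B\psi(y)=y$, all three assertions follow.
\end{proof}

\begin{lem}\label{unique}
If $\pi^0$ and $\pi^1$ are embeddings in $R$ of the same AF $G$-relation on
$Z$, then there is a homeomorphism $h$ of $X$ with $h(R)=R$ and
$h\circ\pi^0=\pi^1$.
\end{lem}
\begin{proof}
We move the two embeddings towards each other in turn. We construct graphs
$u_n^0,u_n^1:X\to X$ of $R$, compact open subrelations $F_n$ with tower
systems $\cT_n$ and transversals $T_n$, and numbers $\delta_n>0$ smaller than
the distance between distinct bottoms of $\cT_n$. The embeddings
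$\pi_n^j=u_n^j\pi^j$ will satisfy the following condition.
\begin{itemize}
\item[$(*)_n$] For each $z\in Z$ there are $z'\in Z$ and $\gamma\in\cT_n$ such
that $\pi_n^j(z)=\gamma\pi_n^j(z')$ for $j=0,1$, and
$d(\pi_n^0z',\pi_n^1z')<\delta_n$.
\end{itemize}
We start with $u_0^j=\id$, $\cT_0=\{\id_X\}$ and $\delta_0$ larger than the
diameter of $X$.

Suppose that stage $n$ is complete, and let $i\in\{0,1\}$ have the parity of
$n$. By $(*)_n$, the map $\psi=\pi_n^{1-i}(\pi_n^i)^{-1}$ sends
$Y=\pi_n^i(Z)\cap T_n$ onto $\pi_n^{1-i}(Z)\cap T_n$ and moves its points by
less than $\delta_n$. Choose a compact open subrelation $F_{n+1}$ containing
$F_n$, $R_{n+1}$ and the graph $u_n^i$. Choose a tower system $\cT$ for
$F_{n+1}|T_n$ which is adapted to $Y$ and whose levels refine the bottoms of
$\cT_n$. The composites $\gamma\gamma'$, with $\gamma\in\cT_n$ and
$\gamma'\in\cT$, form a tower system $\cT_{n+1}$ for $F_{n+1}$. Take
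$\delta_{n+1}$ smaller than the distance between its bottoms, and so small that
\begin{equation}\label{modulus}
d(x,x')<\delta_{n+1}\quad\Longrightarrow\quad
d(w\gamma x,w\gamma x')<2^{-n}
\end{equation}
for all $\gamma\in\cT_{n+1}$, $x,x'\in\dom\gamma$ and
$w\in\{\id,(u_n^i)^{-1}\}$. Apply Lemma \ref{step} to $R|T_n$, $\psi$ and
$\cT$, with $\ep=\delta_n$ and $\delta=\delta_{n+1}$. We get an involution
$k_n$ of $T_n$, which we extend to $X$ by \eqref{lift} using $\cT_n$. Put
\[
u_{n+1}^i=u_n^i,\qquad u_{n+1}^{1-i}=\hat k_n\circ u_n^{1-i}.
\]
Then $(*)_{n+1}$ follows from $(*)_n$, \eqref{lift} and Lemma \ref{step}.

Still with $i$ of the parity of $n$, we have $u_{n+2}^i=\hat k_{n+1}u_n^i$.
By \eqref{modulus} this map is within $2^{-n}$ of $u_n^i$, and the same holds
for the inverses. So $u_n^i$ converges to a homeomorphism $u^i$. The relation
$F_{n+1}$ is preserved by $u_n^i$, whose graph it contains. It is also
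preserved by $\hat k_l$ for $l>n$, because $\hat k_l$ commutes with the maps in
$\cT_{n+1}$. Hence $u^i(F_{n+1})=F_{n+1}$ for infinitely many $n$, and
$u^i(R)=R$. Finally, $(*)_{n+1}$ and \eqref{modulus} give
$d(\pi_{n+1}^0,\pi_{n+1}^1)<2^{-n}$. Therefore $u^0\pi^0=u^1\pi^1$, and we take
$h=(u^1)^{-1}u^0$.
\end{proof}

With these lemmas, the shift argument of \cite[Theorem 3.2]{M2} can be carried
out equivariantly.

\begin{thm}\label{absorb}
If $R\vee Q$ is a small extension of a minimal AF $G$-relation $R$ on $X$,
then there is an equivariant homeomorphism $h$ of $X$ with $h(R\vee Q)=R$.
\end{thm}
\begin{proof}
Let $Y$ be the $R$-small set that carries $Q=\bigcup Q_n$. Let $Z$ be the
$G$-space whose base is the one-point compactification of $\bar Y\times\N$,
where $\N=\{1,2,\dots\}$. It consists of $Y\times\N$ and one fibre at infinity.
Let $Q^\infty$ be the relation that is a copy of $Q$ on each $Y\times\{k\}$ and
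is trivial at infinity. It is an AF $G$-relation, whose $n$-th compact open
subrelation is $Q_n$ on the first $n$ copies and is trivial elsewhere. The
copies of $R|Y$, together with the diagonal, form an open subrelation
$S^\infty\subset Q^\infty$.

By Lemma \ref{copy} there is an embedding $\pi$ of $Q^\infty$ in $R$ with
$\pi(Z)\cap R[Y]=\emptyset$. Apply Theorem \ref{matui} to the bases of $R$,
$\pi(Z)$ and $\pi(S^\infty)$, and let $R'\subset R$ be the lift of the
resulting relation. Then
\[
R'|\pi(Z)=\pi(S^\infty),\qquad R'|Y=R|Y,\qquad R=R'\vee\pi(Q^\infty).
\]
The sets $Y$ and $R[\pi(Z)]$ are $R'$-thin, and $R'[x]=R[x]$ outside the
latter. So $R'$ is a minimal AF $G$-relation by Lemma \ref{minimal}.

Define $\pi':Z\to X$ by $\pi'(y,1)=y$, $\pi'(y,k+1)=\pi(y,k)$, and $\pi'=\pi$
at infinity. The relation $R'|(Y\cup\pi(Z))$ is the topological disjoint union
of $R|Y$ and $\pi(S^\infty)$. Hence both $\pi$ and $\pi'$ are embeddings of
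$S^\infty$ in $R'$. Lemma \ref{unique} gives a homeomorphism $h$ with
$h(R')=R'$ and $h\pi'=\pi$. Then
\[
h(R\vee Q)=h(R'\vee\pi'(Q^\infty))=R'\vee\pi(Q^\infty)=R. \qedhere
\]
\end{proof}

\section{A classification theorem}

From now on maps are not assumed to be equivariant unless we say so. By a
\emph{minimal $G$-extension} we mean a minimal homeomorphism of the form
\eqref{skew}, that is, a minimal equivariant homeomorphism of a $G$-space whose
base is a Cantor set. Combining the two preceding sections gives the main
result.

\begin{thm}\label{main}
Let $G$ be a compact metrizable group. For $i=1,2$, let $R^i$ be a relation on
a $G$-space $X_i$ which is either a minimal AF $G$-relation or the orbit
relation of a minimal $G$-extension. The following are equivalent.
\begin{enumerate}
\item There is an equivariant homeomorphism $h:X_1\to X_2$ with $h(R^1)=R^2$.
\item There is an equivariant homeomorphism $h:X_1\to X_2$ which carries the
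set of $R^1$-invariant probability measures onto the set of $R^2$-invariant
probability measures.
\end{enumerate}
\end{thm}
\begin{proof}
The invariant measures depend only on the relation, so (1) implies (2).

For the converse we first reduce to the AF case. Let $\phi$ be a minimal
$G$-extension of $\alpha$, with orbit relation $R_\phi$, and fix a point $y$ of
the base. Cutting the $\alpha$-orbit of $y$ between $\alpha^{-1}y$ and $y$
gives an open AF subrelation of the orbit relation of $\alpha$ (\cite{P1},
\cite{GPS2}). Its lift $R\subset R_\phi$ is an AF $G$-relation. It is minimal,
because half-orbits of a minimal homeomorphism of a compact space are dense.
The set $Y=\{\alpha^{-1}y,y\}\times G$ is $R$-small, and
$R_\phi=R\vee(R_\phi|Y)$ is a small extension of $R$. By Theorem \ref{absorb},
an equivariant homeomorphism carries $R_\phi$ onto $R$.

So we may assume that $R^1$ and $R^2$ are AF. By (2), we may also assume that
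$X_1=X_2$ and $M(R^1)=M(R^2)$. Theorem \ref{split} gives minimal AF
$G$-relations $S^1$ and $S^2$, which are equivariantly orbit equivalent, such
that $R^i$ is a small extension of $S^i$. By Theorem \ref{absorb}, $R^i$ is
equivariantly orbit equivalent to $S^i$, and (1) follows.
\end{proof}

Following \cite{LM}, call a minimal $G$-extension \emph{rigid} if each
invariant probability measure of the base has only one invariant lift. That
lift is the product with Haar measure. Uniquely ergodic extensions are rigid.
The next statement is the topological form of Fieldsteel's theorem.

\begin{cor}\label{rigid}
Two rigid minimal $G$-extensions are equivariantly orbit equivalent if and only
if their bases are orbit equivalent.
\end{cor}
\begin{proof}
An equivariant orbit equivalence descends to the bases. Conversely, if $\bar h$
is an orbit equivalence of the bases, then $\bar h\times\id_G$ satisfies
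condition (2) of Theorem \ref{main}.
\end{proof}

For connected groups the equivariance is automatic up to an isomorphism.

\begin{cor}\label{connected}
For $i=1,2$, let $G_i$ be a compact connected metrizable group and let
$(X_i,\phi_i)$ be a minimal $G_i$-extension. Then $\phi_1$ and $\phi_2$ are
orbit equivalent if and only if there are an isomorphism $\tau:G_1\to G_2$ of
topological groups and a homeomorphism $h:X_1\to X_2$ such that
$h(xg)=h(x)\tau(g)$ and $h$ matches the invariant probability measures. If both
extensions are rigid, this holds if and only if $G_1\cong G_2$ and the bases
are orbit equivalent.
\end{cor}
\begin{proof}
By Theorem \ref{main} and Corollary \ref{rigid}, it suffices to show that every
orbit equivalence $h$ satisfies $h(xg)=h(x)\tau(g)$ for some isomorphism
$\tau$. The fibres are the connected components, so $h$ maps fibres onto
fibres. Thus $h(xg)=h(x)\tau(x,g)$ for a continuous map
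$\tau:X_1\times G_1\to G_2$.

The compact sets $\{x\mid h\phi_1x=\phi_2^nhx\}$, for $n\in\Z$, partition
$X_1$. By Sierpi\'nski's theorem, a continuum has no non-trivial countable
partition into compact sets. So each fibre lies in one of these sets, and for
the corresponding $n$,
\[
h(\phi_1(x)g)=\phi_2^n(h(xg))=\phi_2^n(h(x))\tau(x,g)=h(\phi_1x)\tau(x,g).
\]
Hence $\tau(\phi_1x,g)=\tau(x,g)$, and by minimality $\tau$ does not depend on
$x$. It is then a continuous bijective homomorphism.
\end{proof}

For the last two applications, recall from \cite{GPS1} that uniquely ergodic
Cantor minimal systems are classified up to orbit equivalence by the subgroup
of $\mathbb{R}$ generated by the measures of clopen sets. We call it the
\emph{value group}.

\begin{cor}\label{rotation}
Let $K$ and $K'$ be compact metrizable groups with infinitely many connected
components, and let $K_0$ and $K'_0$ be their identity components. A minimal
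rotation of $K$ is orbit equivalent to a minimal rotation of $K'$ if and only
if $K_0\cong K'_0$ and $K/K_0\cong K'/K'_0$.
\end{cor}
\begin{proof}
The quotient map from $K$ onto the Cantor set $K/K_0$ is open, so it has a
continuous section by the zero-dimensional selection theorem \cite{Mi}. Thus a
minimal rotation of $K$ is a uniquely ergodic $K_0$-extension of an odometer on
$K/K_0$. The value group of this odometer is generated by the numbers $1/n$ for
which $\Z/n$ is a continuous quotient of $K/K_0$. So the value group and the
procyclic group $K/K_0$ determine each other. Now apply Corollary
\ref{connected}.
\end{proof}

When $K$ has a finite number $m$ of components, Sierpi\'nski's theorem shows in
the usual way that a complete invariant consists of $m$ and the flip conjugacy
class of the return map to $K_0$. Together with Corollary \ref{rotation}, this
classifies all minimal equicontinuous homeomorphisms of compact metric spaces
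up to orbit equivalence. For instance, the products of a fixed odometer with
the irrational rotations of the circle are all orbit equivalent. The rotations
themselves are orbit equivalent only when their angles agree up to sign.

\begin{cor}\label{finite}
Let $(X_1,\phi_1)$ and $(X_2,\phi_2)$ be uniquely ergodic Cantor minimal
systems which are orbit equivalent. Suppose that a finite group $G$ acts
faithfully on each $X_i$ by homeomorphisms commuting with $\phi_i$. Then some
orbit equivalence between $\phi_1$ and $\phi_2$ conjugates the two actions of
$G$.
\end{cor}
\begin{proof}
By minimality the actions are free, so they have clopen fundamental domains.
Hence $\phi_i$ is a rigid $G$-extension of a uniquely ergodic system on
$X_i/G$. The value group of the base is $\lvert G\rvert$ times that of
$\phi_i$. The two bases are therefore orbit equivalent, and Corollary
\ref{rigid} applies.
\end{proof}

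\end{document}
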